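\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fac}[Thm]{Fact}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\overline{\mathcal{X}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Alpha invariant and K-stability]
{A short proof of the alpha invariant criterion for K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Odaka and Sano that an $n$-dimensional $\Q$-Fano variety whose $\alpha$-invariant exceeds $n/(n+1)$ is K-stable. Two pluri-anticanonical divisors, one of highest weight and one general, split the Donaldson--Futaki invariant into three non-negative terms on the test configuration itself. The same argument gives the semistable and the equivariant statements, in every characteristic.
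\end{abstract}

\maketitle

\section{Introduction}

Tian \cite{Tia87} attached to a Fano manifold $X$ of dimension $n$, with a compact group $G$ of automorphisms, a number $\alpha_G(X)$, and he constructed a K\"ahler--Einstein metric whenever $\alpha_G(X)>\frac{n}{n+1}$. By Demailly's appendix to \cite{CS08}, this number is the global log canonical threshold
$$
\lct_G(X):=\inf_{m}\,\inf_{\Sigma}\,\lct\Big(X,\frac1m\Sigma\Big),
$$
where $\Sigma$ ranges over the non-empty $G$-invariant linear subsystems of $|-mK_X|$. This definition also makes sense for singular $X$ and arbitrary $G$. For trivial $G$ we write $\lct(X)$. Odaka and Sano found the following algebraic counterparts of Tian's theorem.

\begin{Thm}[{\cite[Theorem 1.4]{OS12}}]\label{Thm:main}
If an $n$-dimensional log canonical $\Q$-Fano variety $X$ satisfies $\lct(X)>\frac{n}{n+1}$ $($resp.\ $\lct(X)\ge\frac{n}{n+1})$, then $(X,-K_X)$ is K-stable $($resp.\ K-semistable$)$.
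\end{Thm}

\begin{Thm}[\cite{OS12}]\label{Thm:G}
If instead $\lct_G(X)>\frac{n}{n+1}$ $($resp.\ $\lct_G(X)\ge\frac{n}{n+1})$ for a subgroup $G\subset\Aut(X)$, then $(X,-K_X)$ is $G$-equivariantly K-stable $($resp.\ K-semistable$)$.
\end{Thm}

Our aim is a simpler proof of both. Let $(\cX,\cL)$ be a normal test configuration for $L=\cO_X(-rK_X)$, compactified over $\PP^1$ so that its highest weight is $0$. Take $D\in|L|$ of highest weight and $H\in|L|$ general, and put $\Delta=\frac{nD+H}{(n+1)r}$. With bars denoting closures, the intersection formula for the Donaldson--Futaki invariant can be written as
\begin{equation}\label{eq:key}
\begin{split}
(n+1)r(L^n)\DF(\cX,\cL)
={}&n\big(\cL^n.(\cL-\overline D)\big)+\big(-\cL^n.\overline H\big)\\
&+(n+1)r\big(\cL^n.(K_{\bX/\PP^1}+\overline\Delta)\big).
\end{split}
\end{equation}
The first term is non-negative because the equation of $D$ extends to a section of $\cL$. The second is non-negative because no weight is positive. The third is bounded below by log discrepancies of the Calabi--Yau pair $(X,\Delta)$, and these are what the hypothesis controls. The third term also gives the strict inequality.

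Earlier algebraic proofs are of two kinds. Those of the first kind work on a model dominating both $\cX$ and $X\times\A^1$. The original one uses blow ups of flag ideals, Seshadri constants, a log resolution and the Hodge index theorem. Dervan \cite{Der15} dispenses with the Seshadri constants. Boucksom, Hisamoto and Jonsson \cite[Corollary D]{BHJ17} deduce the result from inequalities between non-Archimedean functionals, together with their theorem that only almost trivial configurations have norm zero (see also \cite{Der16}). Proofs of the second kind \cite{FO18, BJ20, AZ22} bound the average vanishing order of sections along a valuation. This can be done very briefly, as in \cite[Theorem 4.1]{AZ22}, but the passage to test configurations is then left to the valuative criterion of Fujita and Li \cite{Fuj19, Li17}.

The proof by (\ref{eq:key}) needs no dominating model, no resolution of singularities, no norm on test configurations, no volume function and no valuative criterion. We start from Donaldson's definition and quote no result on K-stability. Beyond textbook material we use two classical facts: a lemma of Zariski and the asymptotic Riemann--Roch formula.

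Our contribution is the decomposition (\ref{eq:key}) and the way it is estimated. The ingredients have the following precedents. The highest weight sections play the role of the ideal $I_0$ in \cite[Proposition 3.1]{OS12}. The sign of the second term corresponds to \cite[Proposition 4.3]{OS12}, which is proved there by intersection theory on a blow up. The weight of a general divisor is studied in \cite{LS15, Der16}. Abban and Zhuang \cite{AZ22} split off a general divisor from a basis type divisor, which produces a boundary of the same shape as $\Delta$. The estimate of the third term is the discrepancy calculation behind the K-semistability of log Calabi--Yau pairs (cf.\ \cite[Theorem 4.1]{OSu15}, \cite[Section 4]{BHJ17}).

Section \ref{sec:prelim} fixes the definitions. The first step of the proof, in Section \ref{sec:first}, treats the third term of (\ref{eq:key}). The second step, in Section \ref{sec:second}, derives the intersection formula and treats the other two terms. Section \ref{sec:proof} combines them.

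\section{Preliminary}\label{sec:prelim}

The ground field $k$ is algebraically closed, of any characteristic. Throughout, $X$ is a log canonical $\Q$-Fano variety of dimension $n\ge1$. In particular $X$ is normal and projective, and $-K_X$ is $\Q$-Cartier and ample.

\subsection{Log discrepancies and log canonical thresholds}
A prime divisor \emph{over} $X$ is a prime divisor $F$ on a normal variety $Y$ with a proper birational morphism $Y\to X$. Its log discrepancy is $A_X(F):=1+\ord_F(K_{Y/X})$. For a linear system $\Sigma$, put $\ord_F\Sigma:=\min_{D\in\Sigma}\ord_FD$. A general member attains this minimum. By definition, $\lct_G(X)$ is the supremum of the $c\ge0$ such that
\begin{equation}\label{eq:lct}
A_X(F)\ge\frac cm\ord_F\Sigma
\end{equation}
for all $F$, all $m>0$ with $mK_X$ Cartier, and all non-empty $G$-invariant linear systems $\Sigma\subset|-mK_X|$. For trivial $G$ it is enough to test single divisors.

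If $\lct_G(X)>0$, then $A_X(F)>0$ for every $F$. Indeed, $A_X(F)\ge1$ if the image of $F$ meets the smooth locus of $X$. Otherwise, apply (\ref{eq:lct}) to the system of all members of $|-mK_X|$ containing the singular locus, with $m$ large.

\begin{Fac}[{Zariski; see \cite[Lemma 2.45]{KM98}, \cite[Section 1.3]{BHJ17}}]\label{fact:Z}
A non-trivial valuation $k(X)^*\to\mathbb Z$ over $k$, whose residue field has transcendence degree at least $n-1$ over $k$, equals $c\cdot\ord_F$ for some $c>0$ and some prime divisor $F$ over $X$.
\end{Fac}

\subsection{K-stability}\label{subsec:K}
A \emph{test configuration} for a polarized variety $(Z,L)$ of dimension $d$ consists of a flat projective $\Gm$-equivariant morphism $\mathcal Z\to\A^1=\operatorname{Spec}k[t]$, a relatively ample linearized line bundle $\cL$, and an equivariant identification of $(\mathcal Z,\cL)$ over $\{t\ne0\}$ with $(Z,L)\times(\A^1\setminus\{0\})$. By flatness, $\mathcal Z$ is a variety. Gluing in $(Z,L)\times(\PP^1\setminus\{0\})$ gives a projective variety $\overline{\mathcal Z}\to\PP^1$ with a line bundle, still denoted by $\cL$.

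Let $w(m)$ be the sum of the weights on $H^0(\mathcal Z_0,\cL^{\otimes m})$, with the usual convention that $t$ has weight $-1$. For $m\gg0$ write
\begin{align*}
\chi(Z,L^{\otimes m})&=a_0m^d+a_1m^{d-1}+\cdots,\\
w(m)&=b_0m^{d+1}+b_1m^d+\cdots.
\end{align*}
The \emph{Donaldson--Futaki invariant} \cite{Don02} is
$$
\DF(\mathcal Z,\cL):=2(a_1b_0-a_0b_1)/a_0^2 ,
$$
a positive multiple of the one in \cite{OS12}. It is unchanged if $\cL$ is replaced by a power. It is also unchanged if the linearization is twisted by a character, since this adds a constant multiple of $m\chi(Z,L^{\otimes m})$ to $w(m)$.

Consider all test configurations $(\cX,\cL)$ for $(X,L)$, where $L=\cO_X(-rK_X)$ and $r>0$ is such that $rK_X$ is Cartier. We call $\cX$ \emph{almost trivial} if the natural equivariant map $\cX\dashrightarrow X\times\A^1$ is an isomorphism outside closed subsets of codimension at least $2$. Following \cite{OS12}, $(X,-K_X)$ is \emph{K-semistable} if $\DF\ge0$ always, and \emph{K-stable} if $\DF>0$ whenever $\cX$ is not almost trivial. For the \emph{$G$-equivariant} notions, one tests only those $(\cX,\cL)$ to which the natural $G$-action over $\{t\ne0\}$ extends.

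For a prime divisor $B\subset X$, we write $\overline B\subset\bX$ for the closure of $B\times(\PP^1\setminus\{0\})$. We extend this notation linearly to $\Q$-divisors.

\subsection{Weights and Euler characteristics}
The next lemma is standard (cf.\ \cite{Don02}, \cite[Section 3]{BHJ17}).

\begin{Lem}\label{lem:weight}
For any test configuration $(\mathcal Z,\cL)$ and $m\gg0$,
$$
w(m)=\chi(\overline{\mathcal Z},\cL^{\otimes m})-\chi(Z,L^{\otimes m}).
$$
\end{Lem}

\begin{proof}
The module $H^0(\mathcal Z,\cL^{\otimes m})$ is a finitely generated graded $k[t]$-submodule of $H^0(Z,L^{\otimes m})[t,t^{-1}]$, and the two agree after inverting $t$. So it has a basis $\{t^{e_i}s_i\}$, where $\{s_i\}$ is a basis of $H^0(Z,L^{\otimes m})$. The direct image of $\cL^{\otimes m}$ on $\PP^1$ is therefore $\bigoplus\cO(-e_i)$. For $m\gg0$ the higher direct images vanish, so $w(m)=-\sum e_i$ and $\chi(\overline{\mathcal Z},\cL^{\otimes m})=\sum(1-e_i)$.
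\end{proof}

\begin{Fac}[{Riemann--Roch; see \cite[Appendix A]{BHJ17}}]\label{fact:RR}
For a line bundle $M$ on a $d$-dimensional projective variety $V$, the function $\chi(V,M^{\otimes m})$ is a polynomial in $m$ of degree at most $d$. The coefficient of $m^d$ is $(M^d)/d!$. If $V$ is normal, the coefficient of $m^{d-1}$ is $-(M^{d-1}.K_V)/(2(d-1)!)$.
\end{Fac}

\section{Log discrepancies and the central fibre}\label{sec:first}

Let $(\cX,\cL)$ be a normal test configuration, and let $E$ be an irreducible component of $\cX_0$. Let $v$ be the restriction of $\ord_E$ from $k(\cX)=k(X)(t)$ to $k(X)$.

If $v$ is trivial, then $\ord_E$ is the $t$-adic valuation, since $\ord_E(t)>0$. Thus $E$ is the strict transform of $X\times\{0\}$, and we call $E$ \emph{trivial}. If all components are trivial, then there is only one, and $\cX\dashrightarrow X\times\A^1$ is an isomorphism at its generic point. In that case $\cX$ is almost trivial.

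Suppose that $v$ is non-trivial. The field $k(E)$ has transcendence degree at most $1$ over the residue field of $v$, because algebraically independent residues lift to elements algebraically independent over $k(X)$. Since $\dim E=n$, Fact \ref{fact:Z} gives
$$
v=c_E\cdot\ord_{F_E}
$$
with $c_E>0$ and $F_E$ a prime divisor over $X$.

\begin{Prop}\label{prop:first}
Let $\Delta$ be a $\Q$-divisor on $X$ with $\Delta\sim_\Q-K_X$. Then
$$
K_{\bX/\PP^1}+\overline\Delta\sim_\Q\sum_{E\subset\cX_0}d_EE,
$$
where $d_E=0$ if $E$ is trivial, and $d_E\ge c_E\big(A_X(F_E)-\ord_{F_E}\Delta\big)$ otherwise.
\end{Prop}

\begin{proof}
For a suitable $\ell>0$, take a rational $\ell$-canonical form $\omega$ on $X$ with divisor $-\ell\Delta$. Then $\Omega:=\omega\wedge(dt)^{\otimes\ell}$ is a rational $\ell$-canonical form on $\bX$. Put $d_E:=\frac1\ell\ord_E\Omega$. We have
$$
\tfrac1\ell\operatorname{div}\Omega=-\overline\Delta-2\cX_\infty+\sum d_EE,
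$$
which is the stated equivalence. Since $\Omega$ has neither a zero nor a pole along $X\times\{0\}\subset X\times\A^1$, we get $d_E=0$ for trivial $E$.

For non-trivial $E$, put $F=F_E$ and $a=A_X(F)-\ord_F\Delta$, so that $\ord_F\omega=\ell(a-1)$. Choose local coordinates $y_1,\dots,y_n$ at a general point of $F$, with $F=\{y_1=0\}$. Then
$$
\Omega=u\,y_1^{\ell a}\,t^{\ell}
\Big(\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}\wedge\frac{dt}{t}\Big)^{\otimes\ell}
$$
for some $u\in k(X)$ with $\ord_Fu=0$. The form in parentheses has at most a simple pole along $E$. To see this, write each of $y_1,\dots,y_n,t$ as a unit times a power of a local equation $z$ of $E$, and note that $dz/z$ occurs at most once in each term of the expansion. Hence
\[
d_E\ge c_Ea+\ord_E(t)-1\ge c_Ea. \qedhere
\]
\end{proof}

\section{Estimates of the Donaldson--Futaki invariant}\label{sec:second}

\subsection{The intersection formula}
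Part (i) below is due to Wang \cite{Wan12} and Odaka \cite{Od13}, and part (ii) to Ross and Thomas \cite{RT07}. We include the usual short derivation (cf.\ \cite{LX14, BHJ17}).

\begin{Prop}\label{prop:formula}
Let $(\cX,\cL)$ be a test configuration for $L=\cO_X(-rK_X)$.

{\rm(i)} If $\cX$ is normal, then
$$
(n+1)r(L^n)\DF(\cX,\cL)=n(\cL^{n+1})+(n+1)r(\cL^n.K_{\bX/\PP^1}).
$$

{\rm(ii)} The normalization $\nu\colon\cX'\to\cX$ satisfies $\DF(\cX,\cL)\ge\DF(\cX',\nu^*\cL)$. Equality holds only if $\nu$ is an isomorphism in codimension $1$.
\end{Prop}

\begin{proof}
(i) We have $K_{\bX/\PP^1}=K_{\bX}+2\cX_\infty$ and $(\cL^n.\cX_\infty)=(L^n)$. So Lemma \ref{lem:weight} and Fact \ref{fact:RR} give
$$
a_0=\frac{(L^n)}{n!},\quad a_1=\frac{na_0}{2r},\quad
b_0=\frac{(\cL^{n+1})}{(n+1)!},\quad b_1=-\frac{(\cL^n.K_{\bX/\PP^1})}{2\,n!}.
$$
Substitute these in the definition of $\DF$.

(ii) As $X$ is normal, $\mathcal Q:=\nu_*\cO_{\cX'}/\cO_\cX$ is supported on $\cX_0$, where $\cL$ is ample. By Lemma \ref{lem:weight}, normalizing adds $\chi(\mathcal Q\otimes\cL^{\otimes m})=qm^n+O(m^{n-1})$ to $w(m)$, and so it lowers $\DF$ by $2q/a_0$. Here $q\ge0$, and $q=0$ only if the support of $\mathcal Q$ has dimension less than $n$.
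\end{proof}

\subsection{Estimation of the first two terms}\label{subsec:signs}
Let $(\cX,\cL)$ be normal. After passing to a power, we assume that $\cL$ is very ample over $\A^1$. Let $\{t^{e_i}s_i\}$ be a basis of $H^0(\cX,\cL)$ as in the proof of Lemma \ref{lem:weight}. Twisting the linearization shifts all the $e_i$ by the same integer, so we also assume
$$
\min_ie_i=0 .
$$
The extension of $\cL$ to $\bX$ is formed after this twist. Let $\Sigma\subset|L|$ be the linear system spanned by the $s_i$ with $e_i=0$, that is, by the $\Gm$-invariant sections of $\cL$. It is non-empty. If $(\cX,\cL)$ is $G$-equivariant, then $\Sigma$ is $G$-invariant, since $G$ commutes with $\Gm$.

\begin{Prop}\label{prop:second}
{\rm(i)} $\big(\cL^n.(\cL-\overline D)\big)\ge0$ for every $D\in\Sigma$.

{\rm(ii)} $(\cL^n.\overline H)\le0$ for every effective divisor $H$ on $X$.
\end{Prop}

\begin{proof}
(i) The equation of $D$ is a regular section of $\cL$ on both $\cX$ and $X\times(\PP^1\setminus\{0\})$, hence on $\bX$. Its divisor is $\overline D$ plus an effective divisor supported on $\cX_0$, and $\cL$ is ample on $\cX_0$.

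(ii) We may assume that $H$ is prime. The variety $\mathcal H:=\overline H\cap\cX$ is $\Gm$-invariant and flat over $\A^1$, so it is a test configuration for $(H,L|_H)$, with compactification $\overline H$. The sections $t^{e_i}s_i$ embed $\mathcal H_0$ in a projective space, so their monomials of degree $m$ span $H^0(\mathcal H_0,\cL^{\otimes m})$ for $m\gg0$. These sections have weights $-e_i\le0$. Hence the total weight $w_{\mathcal H}(m)$ is at most $0$. On the other hand, Lemma \ref{lem:weight} and Fact \ref{fact:RR} give
\[
w_{\mathcal H}(m)=\frac{(\cL^n.\overline H)}{n!}m^n+O(m^{n-1}). \qedhere
\]
\end{proof}

\section{Proofs}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{Thm:main} and \ref{Thm:G}]
The first theorem is the case of the second in which $G$ is trivial. Let $(\cX,\cL)$ be a $G$-equivariant test configuration. Its normalization is again $G$-equivariant. If $\cX$ is not almost trivial, then either its normalization is not almost trivial, or the inequality in Proposition \ref{prop:formula} (ii) is strict. So we may assume that $\cX$ is normal, and we take $\cL$ and $\Sigma$ as in Subsection \ref{subsec:signs}.

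Choose $D\in\Sigma$ and $H\in|L|$ general, so that $\ord_{F_E}D=\ord_{F_E}\Sigma$ and $\ord_{F_E}H=0$ for each of the finitely many non-trivial components $E$ of $\cX_0$. This is possible because $L$ is very ample. Put
$$
\Delta:=\frac{nD+H}{(n+1)r}\sim_\Q-K_X .
$$
Adding and subtracting $(\cL^n.(n\overline D+\overline H))$ in Proposition \ref{prop:formula} (i) gives (\ref{eq:key}). By Propositions \ref{prop:second} and \ref{prop:first}, it follows that
$$
(L^n)\DF(\cX,\cL)\ge
\sum_{E\text{ non-trivial}}c_E\Big(A_X(F_E)-\frac{n}{n+1}\cdot\frac{\ord_{F_E}\Sigma}{r}\Big)(\cL^n.E).
$$
Here $c_E>0$ and $(\cL^n.E)>0$.

If $\lct_G(X)\ge\frac n{n+1}$, every summand is non-negative by (\ref{eq:lct}). Hence $\DF(\cX,\cL)\ge0$.

If $\lct_G(X)>\frac n{n+1}$, every summand is positive. This follows from (\ref{eq:lct}) when $\ord_{F_E}\Sigma>0$, and from $A_X(F_E)>0$ when $\ord_{F_E}\Sigma=0$. Hence $\DF(\cX,\cL)>0$ unless the sum is empty, and in that case $\cX$ is almost trivial.
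\end{proof}

\begin{Rem}
The uniform version of \cite{Der16, BHJ17} follows by changing the coefficients. For a rational number $c$ with $\frac n{n+1}<c\le\min\{\lct(X),1\}$, use $\Delta=\frac1r(cD+(1-c)H)$. The same three estimates give
$$
\DF(\cX,\cL)\ge\big((n+1)c-n\big)\,\frac{-(\cL^{n+1})}{(n+1)r(L^n)}.
$$
Since no weight is positive, the last fraction is at least the functional $J^{\mathrm{NA}}(\cX,\frac1r\cL)$ of \cite{BHJ17}.
\end{Rem}

\end{document}
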